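\documentclass[reqno]{amsart}

\usepackage{amsfonts, amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Short proofs on components rigid in moduli]{Short proofs of the absence of components rigid in moduli in Hilbert schemes of smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cH_{d,g,r}$ be the Hilbert scheme of smooth non-degenerate curves of degree $d$ and genus $g>0$ in $\PP^r$. Keem, Kim and Lopez showed that no component of $\cH_{d,g,r}$ maps to a single point of $\cM_g$ if $r=3$, or if $r\ge4$ and $(d,g)$ lies in an explicit range. We give simpler proofs. For $r=3$ a parameter count of a few lines suffices, and we also recover their list of components with fewer than $23$ moduli without assuming any irreducibility theorem for $\cH_{d,g,3}$. For $r\ge 4$ one inequality in $h^0(\cO_C(2))$ treats all $r$ together. It gives their full range, and a larger one for $4\le r\le10$.
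\end{abstract}

\maketitle

\section{Notation, background and preliminary estimates}

We work over $\mathbb{C}$. Write $\cH_{d,g,r}$ for the closure, in the Hilbert scheme of $\PP^r$, of the set of smooth irreducible non-degenerate curves of degree $d$ and genus $g$, and
\[ \pi:\cH_{d,g,r}\dashrightarrow\cM_g \]
for the moduli map. Following \cite{KKL}, an irreducible component on which $\pi$ is constant is called {\bf rigid in moduli}. None is expected to exist for $g>0$; cf. \cite[1.47]{HM}.

Keem, Kim and Lopez \cite{KKL} confirmed this for $r=3$, by means of a lower bound for the number of moduli of each component, and in a range of $(d,g)$ for each $r\ge4$. Their proof for $r=3$ relies on the irreducibility of $\cH_{d,g,3}$ for $d\ge g+1$, which combines \cite{E}, \cite{KK} and further work. For $r\ge4$ they use the second and third Castelnuovo bounds, a theorem of Petrakiev \cite{P}, a stable degeneration on each type of surface of low degree, and a separate analysis for each $r\le10$.

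In \S\S2--3 we reprove their results for $r=3$. The non-existence statement, Theorem \ref{three}, needs only Theorem \ref{chi} and can be read at once. In \S4 we treat $r\ge4$. From \cite{KKL} we keep the plan of comparing the dimension of a component with that of a fibre of $\pi$, and of dealing separately with curves on surfaces of low degree. There are three simplifications. Sorting space curves by their index of speciality makes the irreducibility theorems unnecessary. Keeping the term $h^0(\cO_C(2))$ in Castelnuovo's original argument (Lemma \ref{genus}) replaces the higher bounds and the division into cases. Finally, one dimension count (Lemma \ref{surface}) replaces all the degenerations.

\medskip
Let $C\subset\PP^r$, $r\ge3$, be a smooth irreducible non-degenerate curve of degree $d$ and genus $g$, and let $L=\cO_C(1)$. Throughout we set
\[ \alpha=h^0(L)-1\ge r,\qquad i=h^1(L)=g-d+\alpha,\qquad e=h^0(L^2)-3\alpha, \]
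and we let $w$ be the dimension of the cokernel of the multiplication map
\[ \mu_0:H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\to H^0(\omega_C). \]
Thus $w$ is the dimension of the tangent space to $W^\alpha_d(C)$ at $L$ \cite[IV.4.2]{ACGH}. By Riemann--Roch and Clifford's theorem, a line bundle $M$ of degree $n\ge0$ satisfies
\begin{equation}\label{cliff}
h^0(M)\le\max\{n-g+1,\ \tfrac n2+1\}.
\end{equation}
A \emph{general curve} of a component $\cZ$ is a member of the dense open subset of $\cZ$ consisting of smooth non-degenerate curves that lie on no other component and have the generic values of $\alpha$, $e$ and $w$.

We start from the standard estimate of deformation theory; cf. \cite[1.E]{HM}.

\begin{thm}\label{chi}
Let $C$ be a smooth irreducible curve of genus $g$ in a smooth projective variety $X$. Every component of the Hilbert scheme of $X$ through $C$ has dimension at least $\chi(N_{C/X})$. This number is $(r+1)d-(r-3)(g-1)$ if $X=\PP^r$ and $\deg C=d$, and it is $g-1-K_X\cdot C$ if $X$ is a surface.
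\end{thm}

The next lemma is the Accola--Griffiths--Harris bound \cite[p.~73]{Hr} in infinitesimal form. We prove it by the classical projection from general points of the curve; cf. \cite{GL}.

\begin{lem}\label{petri}
If $i>0$, then $w\le e$. In particular $e\ge0$.
\end{lem}
\begin{proof}
Put $A=\omega_C\otimes L^{-1}$ and let $D=p_1+\dots+p_{\alpha-1}$ be a general divisor. By the general position theorem \cite[III.1]{ACGH}, $U=H^0(L(-D))$ is a base-point-free pencil. Choose $s_j\in H^0(L)$ vanishing on $D-p_j$ but not at $p_j$. An element of $\ker\mu_0$ is uniquely written as $u+\sum s_j\otimes a_j$ with $u\in U\otimes H^0(A)$. Evaluating at $p_j$ shows that $a_j$ lies in $H^0(A(-p_j))$, which has dimension $i-1$. By the base-point-free pencil trick, the elements with all $a_j=0$ form a space of dimension $h^0(A\otimes L^{-1}(D))=h^1(L^2(-D))=h^1(L^2)$. Hence
\[ \operatorname{rank}\mu_0\ge(\alpha+1)i-(\alpha-1)(i-1)-h^1(L^2)=g-e, \]
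the last equality being Riemann--Roch for $L^2$.
\end{proof}

\begin{prop}\label{moduli}
Let $g>0$ and let $C$ be a general curve of a component $\cZ$ of $\cH_{d,g,r}$. Then
\[ \dim\pi(\cZ)\ge 4g-3-(r+1)i-w+\dim\Aut(C). \]
If $i\le1$, then $\cZ$ dominates $\cM_g$. If $g\ge2$, $\alpha=r=3$ and $w=0$, then $\dim\pi(\cZ)=\dim\cZ-15$.
\end{prop}
\begin{proof}
A general curve of $\cZ$ isomorphic to $C$ is given by a line bundle on $C$ and $r+1$ of its sections, up to a common scalar and up to $\Aut(C)$. At each of the line bundles that occur, $W^\alpha_d(C)$ has tangent space of dimension $w$. So these curves depend on at most $w+(r+1)(\alpha+1)-1-\dim\Aut(C)$ parameters. Subtracting this from the bound of Theorem \ref{chi} gives the inequality.

If $i\le1$, then $\mu_0$ is injective, so $(r+1)i+w\le g$ and $\cZ$ dominates $\cM_g$. In the last case the general fibre of $\pi|_{\cZ}$ has dimension at most $15$, and it contains a $15$-dimensional orbit of $\Aut(\PP^3)$.
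\end{proof}

The rest of this section is used only for $r\ge4$. First we observe that Castelnuovo's genus bound remains true when $\alpha$ is replaced by $\frac13h^0(L^2)$.

\begin{lem}\label{genus}
Assume $i>0$ and set $\nu=\frac13h^0(L^2)-1=\alpha-1+\frac e3$. Then, for some integer $m\ge2$,
\[ g\le m(d-1)-\binom{m+1}{2}\nu. \]
\end{lem}
\begin{proof}
A general divisor $\Gamma\in|L|$ imposes $\Delta_k=h^0(L^k)-h^0(L^{k-1})$ conditions on $|L^k|$, and Riemann--Roch gives $g=\sum_{k\ge1}(d-\Delta_k)$. By the uniform position theorem \cite[III.1]{ACGH}, any $\Delta_k$ points of $\Gamma$ impose independent conditions on $|L^k|$. Multiplying sections yields the usual inequality $\Delta_{k+l}\ge\min\{d,\Delta_k+\Delta_l-1\}$. Since $\Delta_1=\alpha$ and $\Delta_2=2\alpha-1+e$, induction in steps of two gives
\[ \Delta_k\ge\min\{d,\ 1+k(\alpha-1)+\lfloor k/2\rfloor e\}\ge\min\{d,\ 1+k\nu\}\qquad(k\ge3). \]
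Also $\Delta_1+\Delta_2=(1+\nu)+(1+2\nu)$. Hence $g\le\sum_{k=1}^m(d-1-k\nu)$ for $m=\max\{2,\lfloor(d-1)/\nu\rfloor\}$.
\end{proof}

To deal with $e\le1$ we need two classical facts. Part (a) is due to Castelnuovo, Fano and Eisenbud--Harris \cite[Lemma 3.9 and p.~106]{Hr}; see also \cite[Propositions 2.5 and 2.6]{CMP}. Part (b) is the classification of del Pezzo and Nagata \cite[Theorems 7 and 8]{N}.

\begin{thm}\label{classical}
Let $\alpha\ge4$.
\begin{enumerate}
\item[(a)] If at least $2\alpha+3$ points in uniform position span $\PP^{\alpha-1}$ and impose at most $2\alpha$ conditions on quadrics, then the quadrics through them cut out a rational or elliptic normal curve.
\item[(b)] An irreducible non-degenerate surface of degree at most $\alpha$ in $\PP^\alpha$ has a resolution $X$ of one of the following kinds: $\PP^2$; a Hirzebruch surface; the blow-up at the vertex of a cone over a smooth elliptic normal curve; a surface on which $-K_X$ is the pull-back of the hyperplane class.
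\end{enumerate}
\end{thm}

The following lemma takes the place of \cite[Lemma 1.6]{KKL}. The idea of counting deformations inside a surface was used by Chen \cite{C} to exclude rigid curves of large genus in $\PP^4$.

\begin{lem}\label{surface}
Let $C\subset\PP^\alpha$ be linearly normal, with $\alpha\ge4$, $i\ge4$ and $e\le1$. Then every neighbourhood of $C$ in the Hilbert scheme of $\PP^\alpha$ contains a smooth curve not isomorphic to $C$.
\end{lem}
\begin{proof}
By \eqref{cliff}, $3\alpha+e\le\max\{d+1+\alpha-i,\ d+1\}\le d+\alpha-3$. Therefore
\begin{equation}\label{large}
d\ge2\alpha+3+e,\qquad g=d-\alpha+i\ge\alpha+7+e.
\end{equation}
A general hyperplane section of $C$ imposes at most $h^0(L^2)-h^0(L)\le2\alpha$ conditions on quadrics, so Theorem \ref{classical}(a) applies to it. By linear normality the quadrics through it lift to quadrics through $C$. Hence the intersection $B$ of all quadrics through $C$ contains exactly one irreducible surface $S$, and we have $C\subset S$ and $\deg S\le\alpha$.

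A general hyperplane section of $S$ has arithmetic genus at most $1$, hence at most one singular point. So $C\not\subset\operatorname{Sing}S$, and $C$ lifts isomorphically to the surface $X$ of Theorem \ref{classical}(b). There $K_X\cdot C<0$. This is clear in the first and last cases. In the two ruled cases $-K_X\equiv2C_0+kf$, where $C_0$ is a section of genus at most $1$, $f$ is a fibre and $k>0$. By Theorem \ref{chi}, $C$ moves in a family of distinct smooth curves $C_t\subset S$ of dimension at least $g$.

Suppose that all $C_t$ near $C$ are isomorphic to $C$. Their hyperplane bundles give very ample bundles $L_t$ on $C$, with $h^0(L_t)=\alpha+1$ and $h^0(L_t^2)\le3\alpha+e$ by semicontinuity. By Lemma \ref{petri} the $L_t$ depend on at most $e$ parameters. If $L_t\cong L_{t'}$, then $C_{t'}=\gamma(C_t)$ for a projectivity $\gamma$. As $d>2\deg S$, every quadric containing $C_{t'}$ contains $\gamma(S)$, by B\'ezout's theorem. Thus $\gamma(S)\subset B$, that is $\gamma(S)=S$. It follows that $g\le e+\dim G$, where $G$ is the group of projectivities preserving $S$.

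To bound $\dim G$, fix a general hyperplane $H$. Its orbit has dimension at most $\alpha$. Its stabilizer acts on the irreducible curve $S\cap H$ through a group of dimension at most $3$. An element acting trivially on this curve fixes $H$ pointwise, so it has the form $x\mapsto ax+b$ on the affine space $\PP^\alpha\setminus H$. It is then determined by the scalar $a$ and by the image in $S$ of one point of $S\setminus H$, that is by at most $3$ parameters. Hence $\dim G\le\alpha+6$ and $g\le\alpha+6+e$, contradicting \eqref{large}.
\end{proof}

\section{Components of $\cH_{d,g,3}$ with index of speciality two}

When $i=2$ the residual series $|\omega_C\otimes L^{-1}|$ is a pencil. Passing to the residual series is a standard device; see for instance \cite{BFK}. It reduces this case to the following classical result; cf. \cite{AC1}, \cite{AC2}.

\begin{thm}\label{pencils}
For $g\ge2$ and $2\le k\le g+1$, the pairs consisting of a smooth curve of genus $g$ and a $g^1_k$ on it form an irreducible family $\mathcal{G}^1_k$ of dimension $2g+2k-5$. Its image in $\cM_g$ has dimension $\min\{3g-3,\ 2g+2k-5\}$.
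\end{thm}

\begin{prop}\label{two}
Let $\cZ$ be a component of $\cH_{d,g,3}$ whose general curve has $i=2$. Then $d=g+1$, $g\ge6$ and $\dim\pi(\cZ)=\min\{3g-3,\ 4g-11\}$. If $g\le8$, then $\cZ=\cH_{g+1,g,3}$.
\end{prop}
\begin{proof}
Here $d=g+\alpha-2$, so $L^2$ is non-special and $e=g-\alpha-3$. By Lemma \ref{petri}, $g\ge\alpha+3\ge6$. The residual pencil defines a map from $\cZ$ to $\mathcal{G}^1_{g-\alpha}$ with fibres of dimension at most $4(\alpha+1)-1$. Hence
\[ 4g+4\alpha-8=4d\le\dim\cZ\le(4g-2\alpha-5)+(4\alpha+3)=4g+2\alpha-2. \]
So $\alpha=3$ and equality holds throughout. Thus $\cZ$ dominates $\mathcal{G}^1_{g-3}$, which gives $\dim\pi(\cZ)$. Moreover $\cZ$ contains all the curves embedded by the series residual to a general point of $\mathcal{G}^1_{g-3}$, so it is the only component with $i=2$.

Finally, every smooth non-degenerate space curve with $d=g+1\le9$ is special, and has $3\alpha\le h^0(L^2)=g+3\le11$. So it has $\alpha=3$ and $i=2$.
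\end{proof}

\section{Absence of components rigid in moduli for $r=3$}

The authors of \cite{KKL} note that the following statement was known to some experts but lacked a published proof, and they deduce it from their classification \cite[Corollary 3.6(i)]{KKL}. It also follows directly by counting rational functions with given poles, in the manner of Riemann.

\begin{thm}\label{three}
If $g>0$, then no component of $\cH_{d,g,3}$ is rigid in moduli.
\end{thm}
\begin{proof}
Fix a curve $C$ of genus $g$. A non-degenerate embedding $C\to\PP^3$ of degree $d$ has the form $(1:f_1:f_2:f_3)$ with $f_j\in H^0(\cO_C(D))$, where $D$ is the divisor cut by $x_0=0$. The divisor $D$ depends on $d$ parameters, and $d\ge3$.

If $g\ge2$, then $h^0(\cO_C(D))<d$ by \eqref{cliff}, so the embeddings depend on fewer than $4d$ parameters. If $g=1$, they depend on at most $4d$ parameters, and their images on at most $4d-1$, because $C$ has translations. In both cases the fibres of $\pi$ have dimension less than $4d$. But every component has dimension at least $4d$, by Theorem \ref{chi}.
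\end{proof}

For the finer statement we need the curves with $d\le9$ and $g\ge d$. These families are well known, and the computation of $\mu_0$ on a quadric is the one in \cite[Proposition 3.3]{KKL}.

\begin{prop}\label{low}
If $d\le9$ and $g\ge d$, then every component $\cZ$ of $\cH_{d,g,3}$ is the closure of one of the following irreducible families.
\[
\begin{array}{c|l|c|c}
(d,g)&\text{general curve}&\dim\cZ&\dim\pi(\cZ)\\ \hline
(8,8)&\text{type $(3,5)$ on a smooth quadric}&32&17\\
(8,9)&\text{type $(4,4)$ on a smooth quadric}&33&18\\
(9,10)&\text{type $(3,6)$ on a smooth quadric}&36&21\\
(9,12)&\text{type $(4,5)$ on a smooth quadric}&38&23\\
(9,10)&\text{complete intersection of two cubics}&36&21\\
(9,9)&\text{curve with the resolution \eqref{res}}&36&21
\end{array}
\]
\end{prop}
\begin{proof}
Let $C$ be a general curve of $\cZ$. Lemma \ref{petri} and \eqref{cliff} give $3\alpha\le h^0(L^2)\le d+1\le10$, so $\alpha=3$ and $d\in\{8,9\}$. By Proposition \ref{moduli} it suffices to identify the family, find its dimension, and check that $\mu_0$ is surjective.

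Suppose that $C$ lies on a quadric $Q$. A smooth curve on a quadric cone is a complete intersection, or is residual to a line in one \cite[Exercise V.2.9]{Ht}. Moving the two surfaces, while keeping the line, deforms it to a curve on a smooth quadric. So $Q$ is smooth, and $C$ has type $(a,b)$ with $a+b=d$ and $(a-1)(b-1)\ge d$. This gives the first four rows, with $\dim\cZ=8+(a+1)(b+1)$. The map $\mu_0$ is surjective because both of the maps
\[ H^0(\cO_Q(1,1))\otimes H^0(\cO_Q(a-3,b-3))\to H^0(\cO_Q(a-2,b-2))\to H^0(\omega_C) \]
are surjective.

Suppose now that $C$ lies on no quadric. Then $d=9$, and $H^0(\cO_{\PP^3}(2))\to H^0(L^2)$ is an isomorphism. If $C$ lies on two cubics, it is their complete intersection. Then $g=10$ and $\omega_C=L^2$, so $\mu_0$ is surjective, and pencils of cubics depend on $36$ parameters.

Otherwise $h^0(L^3)\ge19$, so \eqref{cliff} forces $g=9$, and $C$ lies on exactly one cubic. Then $H^1(\cI_C(k))=0$ for $k\le3$ and $H^1(L^2)=0$. Hence $C$ is $4$-regular and projectively normal. Since $h^0(\cI_C(4))=7$, its minimal resolution is
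\begin{equation}\label{res}
0\to\cO(-5)^{3}\to\cO(-3)\oplus\cO(-4)^{3}\to\cI_C\to0.
\end{equation}
By the Hilbert--Burch theorem, such curves are parametrized by an open subset of a $66$-dimensional vector space of matrices. The automorphism groups of the two bundles have dimensions $9$ and $22$, and the stabilizer of a matrix consists of the scalars. So the family is irreducible of dimension $66-9-22+1=36$. The dual of \eqref{res} shows that the module $\bigoplus_kH^0(\omega_C(k))$ is generated in degree $-1$, so $\mu_0$ is surjective.
\end{proof}

We now obtain \cite[Theorem 3.4]{KKL}.

\begin{thm}\label{list}
Let $g\ge5$. Every component $\cZ$ of $\cH_{d,g,3}$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\pi(\cZ)$ is dense in $\cM_g$;
\item[(ii)] $\dim\pi(\cZ)=13$ and $\cZ=\cH_{7,6,3}$;
\item[(iii)] $\dim\pi(\cZ)=17$ and $\cZ=\cH_{8,7,3}$ or $\cZ=\cH_{8,8,3}$;
\item[(iv)] $\dim\pi(\cZ)=18$ and $\cZ=\cH_{8,9,3}$;
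\item[(v)] $\dim\pi(\cZ)=21$ and $\cZ=\cH_{9,9,3}$ or $\cZ\subset\cH_{9,10,3}$;
\item[(vi)] $\dim\pi(\cZ)\ge23$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $C$ be a general curve of $\cZ$. If $i\le1$, then (i) holds by Proposition \ref{moduli}. If $i=2$, then Proposition \ref{two} gives (ii) for $g=6$, (iii) for $g=7$, and (i) for $g\ge8$.

Let $i\ge3$. By \eqref{cliff}, $h^0(L^2)\le\max\{d+1+\alpha-i,\ d+1\}\le d+\alpha-2$. So $0\le e\le d-2\alpha-2$, and Proposition \ref{moduli} with Lemma \ref{petri} gives
\[ \dim\pi(\cZ)\ge4(d-\alpha)-3-e\ge3d-2\alpha-1. \]
Since $d\ge2\alpha+2$, this is at least $23$ unless $\alpha=3$ and $d\le9$, or $\alpha=4$ and $d=10$. In the first case $g\ge d$, and Proposition \ref{low} applies.

In the second case $\dim\pi(\cZ)\ge21$. Also $h^0(L^2)=12>d+1$, so $L^2$ is non-special, $g=9$, and $|\omega_C\otimes L^{-1}|$ is a $g^2_6$. According to the degree of the map it defines, $C$ is birational to a plane sextic, or is a double cover of a curve of genus at most $1$, or is trigonal. Such curves have at most $27-8=19$, $17$ and $19$ moduli respectively. So this case does not occur.
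\end{proof}

The schemes named in (ii)--(v) are all non-empty. Besides curves on a quadric, one takes curves linked to a line by two cubics for $(8,7)$, and curves linked to a twisted cubic by a cubic and a quartic for $(9,9)$.

As in \cite[Corollary 3.6(ii)]{KKL}, Theorem \ref{three} has the following consequence.

\begin{cor}
Suppose that every deformation of a smooth irreducible non-degenerate curve $C\subset\PP^r$ is induced by projectivities. If $r\le3$ or $g=0$, then $C$ is a rational normal curve.
\end{cor}
\begin{proof}
Plane curves of degree at least $3$ depend on more than $\dim\Aut(\PP^2)=8$ parameters, so we may assume $r\ge3$. Then $g=0$, by hypothesis or by Theorem \ref{three}. Theorem \ref{chi} gives $(r+1)d+r-3\le r^2+2r$, so $d=r$.
\end{proof}

\section{Absence of components rigid in moduli for $r\ge4$}

We first bound the degree of a component rigid in moduli, by one argument for all $r\ge4$. We then check that the bound covers the ranges of \cite[Theorem 4.1]{KKL}.

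\begin{thm}\label{high}
Let $r\ge4$ and $g>0$, and suppose that $\cH_{d,g,r}$ has a component rigid in moduli. If $r\ge12$, then
\[ d\le\frac{2(r-5)g-r+14}{r+1}. \]
If $r\le11$, then $d\le b_r(g)$ and $g\ge g_r$, where
\[
\renewcommand{\arraystretch}{1.5}\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccc}
r&4&5&6&7&8&9&10&11\\ \hline
b_r(g)&\frac{8g+51}{36}&\frac{8g+25}{20}&\frac{69g+136}{126}&\frac{48g+67}{72}&\frac{7g+7}{9}&\frac{13g+10}{15}&\frac{31g+19}{33}&g+\frac12\\
g_r&162&69&48&41&35&34&33&33
\end{array}
\]
\end{thm}
\begin{proof}
Let $C$ be a general curve of such a component $\cZ$. By Proposition \ref{moduli}, $L$ is special, so $g\ge h^0(L)\ge r+1\ge5$. The same proposition and Lemma \ref{petri} give
\begin{equation}\label{rigid}
4g-3\le(r+1)i+e,\quad\text{that is}\quad(r+1)(d-\alpha)\le(r-3)g+3+e.
\end{equation}

We claim that $e\ge2$. Otherwise $(r+1)i\ge4g-4>3g\ge3(r+1)$, so $i\ge4$ and Lemma \ref{surface} applies to the linearly normal model of $C$ in $\PP^\alpha$. But the curves near this model project isomorphically to curves near $C$ in $\PP^r$. These lie in $\cZ$, so they are isomorphic to $C$, a contradiction.

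Let $\nu=\alpha-1+\frac e3$, so that $\nu\ge r-\frac13$. Inequality \eqref{rigid} reads $(r+1)(d-1-\nu)\le(r-3)g+3-\frac{r-2}{3}e$. As $e\ge2$, we get
\[ d-1\le y+\nu,\qquad\text{where}\quad y=\frac{3(r-3)g+13-2r}{3(r+1)}. \]
Note that $0<y<g$. Substituting in Lemma \ref{genus}, we find an integer $m\ge2$ with
\[ \nu\le F(m):=\frac{2(my-g)}{m(m-1)}. \]
The difference $F(m+1)-F(m)$ has the sign of $2g-(m+1)y$, so $F$ is largest at $m_0=\lfloor2g/y\rfloor$. Therefore
\begin{equation}\label{final}
r-\tfrac13\le\nu\le F(m_0),\qquad d\le1+y+F(m_0).
\end{equation}

It remains to evaluate \eqref{final}. If $r\ge12$, then $g\ge r+1$ gives $(r-11)g>2r-13$, that is $2g<3y$. So $m_0=2$ and $d\le1+3y-g$, which is the stated bound. For $r\le11$ the values are as follows.
\[
\renewcommand{\arraystretch}{1.5}\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccc}
r&4&5&6&7&8&9&10&11\\ \hline
y&\frac{3g+5}{15}&\frac{2g+1}{6}&\frac{9g+1}{21}&\frac{12g-1}{24}&\frac{5g-1}{9}&\frac{18g-5}{30}&\frac{21g-7}{33}&\frac{8g-3}{12}\\
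m_0&9&5&4&4&3&3&3&3\\
F(m_0)&\frac{4g+15}{180}&\frac{4g+5}{60}&\frac{15g+4}{126}&\frac{6g-1}{36}&\frac{2g-1}{9}&\frac{8g-5}{30}&\frac{10g-7}{33}&\frac{4g-3}{12}
\end{array}
\]
The value of $m_0$ uses only $g\ge5$, except for $r=4$, where it needs $g\ge15$. This holds because $y<g$ implies $y>F(m_0)\ge\frac{11}{3}$. The two parts of \eqref{final} now give $g\ge g_r$ and $d\le b_r(g)$.
\end{proof}

The following is \cite[Theorem 4.1]{KKL}, without the additional restrictions imposed there for $r=5$ and $r=9$.

\begin{cor}\label{ranges}
Let $g>0$. No component of $\cH_{d,g,r}$ is rigid in moduli if $d$ exceeds the number listed below.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l}
r=4&\min\{\frac{17g+72}{64},\frac{4g+15}{15},\max\{\frac{g+18}{4},\frac{17g+44}{64}\}\}\\
r=5&\min\{\frac{9g+20}{20},\frac{10g+17}{22},\max\{\frac{2g+25}{5},\frac{9g+10}{20}\}\}\\
r=6&\min\{\frac{13g+20}{22},\frac{3g+3}{5},\max\{\frac{g+10}{2},\frac{13g+10}{22}\},\max\{\frac{g+10}{2},\frac{3g-1}{5}\}\}\\
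r=7&\min\{\frac{19g+24}{27},\max\{\frac{4g+39}{7},\frac{76g+71}{108}\}\}\\
r=8&\min\{\frac{4g+1}{5},\frac{5g-4}{6}\}\\
r=9&\min\{\frac{9g-5}{10},\frac{29g+3}{33}\}\\
r=10&\min\{\frac{21g-4}{22},\frac{17g+12}{18}\}\\
r=11&g\\
r\ge12&\frac{2(r-5)g-r+14}{r+1}
\end{array}
\]
\end{cor}
\begin{proof}
For $r\ge11$ this is contained in Theorem \ref{high}. For $r\le8$, replace each maximum by its second entry, which can only lower the bound. Each remaining linear function has larger slope than $b_r(g)$, and is at least $b_r(g)$ at $g=26$. Since $g_r>26$, Theorem \ref{high} applies.

For $r=9,10$, suppose that there is a component rigid in moduli, and put $k=g-d$. If $r=9$, Theorem \ref{high} gives $68\le2g\le15k+10$, and the hypothesis says that $g>10k-5$ or $4g>33k+3$. If $r=10$, it gives $66\le2g\le33k+19$, and the hypothesis says that $g>22k-4$ or $g>18k+12$. The integer solutions are
\[ (r,d,g)=(9,30,34),\ (9,31,35),\ (10,39,41),\ (10,40,42). \]
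In these four cases \eqref{final} bounds the integer $3\alpha+e=3\nu+3$ by $29$, $30$, $39$, $40$ respectively. As $e\ge2$, we get $\alpha\le9$, $9$, $12$, $12$, and so $(r+1)\alpha+e\le92$, $93$, $135$, $136$. But \eqref{rigid} requires $(r+1)\alpha+e\ge93$, $97$, $139$, $143$, a contradiction.
\end{proof}

\end{document}
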